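\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}


\title[Jordan property for Inoue and Kodaira surfaces]
{A short proof of the Jordan property for Inoue and Kodaira surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
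We give an elementary proof of the theorem of Prokhorov and Shramov
on finite groups of automorphisms of Inoue and primary Kodaira surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To understand the finite subgroups of an automorphism group, one does not
always have to compute the group. This note illustrates the point for the
following property, which C.\,Jordan discovered in the case of~$\GL_n(\CC)$.

\begin{definition}[{\cite[Definition~2.1]{Popov}}]
A group is \emph{Jordan} if, for some constant~$J$, each of its finite
subgroups has a normal abelian subgroup of index at most~$J$.
\end{definition}

Yu.\,Prokhorov and C.\,Shramov \cite{PS} established this property for
automorphism groups of Inoue and primary Kodaira surfaces, and used the result
in~\cite{PS-surfaces} to treat all compact complex surfaces. They show that a
suitable finite group~$G$ acts freely on the surface~$X$, recognize $X/G$ by
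means of the classification of surfaces, and compare the two fundamental
groups. The last step requires a study of subgroups of Heisenberg groups and
of roots of integral matrices.

Two other approaches have appeared since then. One is to determine the whole
group $\Aut(X)$ by computing the normalizer of the group of deck
transformations. For Inoue surfaces this was carried out by J.\,Jia
\cite{Jia}, J.\,Jia and L.\,Wang \cite{JiaWang}, and D.\,Petcu \cite{Petcu};
finiteness of the group of components is deduced from Dirichlet's unit
theorem. For Kodaira surfaces it was carried out by A.\,Cattaneo
\cite{Cattaneo}; see also \cite{FN}, \cite{Shramov}, and~\cite{CS}.
The other approach goes through the general theory of finite transformation
groups. I.\,Mundet i Riera and C.\,S\'aez-Calvo \cite{MS} obtained the Jordan
property for automorphisms of closed almost complex $4$-manifolds, and
J.\,Daura Serrano \cite{Daura} obtained it for homeomorphisms of closed
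aspherical locally homogeneous spaces.

Our purpose is to give a short direct proof, which also yields an explicit
bound. As in~\cite[\S7]{PS}, Inoue surfaces are the surfaces of the three types
$\mathrm{S_M}$, $\mathrm{S^{(+)}}$, and~$\mathrm{S^{(-)}}$ constructed
in~\cite{Inoue}. These are all the surfaces of class~VII that have $\bb_2=0$
and carry no curves, see \cite{Bogomolov} and~\cite{Teleman}.

\begin{theorem}[{cf. \cite[Theorem~1.2]{PS}}]
\label{theorem:main}
For every Inoue or primary Kodaira surface~$X$, the group $\Aut(X)$ is Jordan.
Moreover, each of its finite subgroups has an abelian subgroup of index at
most~$288\,\tau(X)$, where $\tau(X)$ is the order of the torsion subgroup
of~$H_1(X,\ZZ)$.
\end{theorem}

The idea is to follow a single well chosen loop~$\gamma$. After passing to a
subgroup of bounded index, a finite group fixes the class of $\gamma$ in
\emph{integral} homology. On our surfaces, an automorphism that fixes this
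class has a lift to the universal cover that commutes with~$\gamma$ (up to a
translation for the types~$\mathrm{S^{(\pm)}}$). Such a lift acts on the two
coordinates separately, and the theorem follows. Besides the standard
descriptions of the surfaces, we use only Minkowski's bound and basic function
theory in one variable. We need no information about fixed points or quotient
surfaces and no algebraic number theory, and we never have to decide which
maps normalize the group of deck transformations.

In~\S\ref{section:preliminaries} we reduce the problem to the stabilizer of a
homology class and choose the lifts. In~\S\ref{section:triangular} we show
that lifts are polynomial maps. Inoue surfaces are treated
in~\S\ref{section:Inoue}, and Kodaira surfaces in~\S\ref{section:Kodaira}.
Corollaries~\ref{corollary:Inoue} and~\ref{corollary:Kodaira} together give
Theorem~\ref{theorem:main}.

\smallskip
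\textbf{Notation.}
We write $[x,y]=xyx^{-1}y^{-1}$, and denote the upper half-plane by~$\HH$.
The coordinates on $\HH\times\CC$ and $\CC\times\CC$ are $(w,z)$. The maps
$T_c(w,z)=(w,z+c)$ are called \emph{vertical translations}.

\section{Preliminaries}
\label{section:preliminaries}

We use the following case of the classical bound of H.\,Minkowski.

\begin{theorem}[{see \cite[Theorem~1]{Serre}}]
\label{theorem:Minkowski}
A finite subgroup of $\GL_3(\QQ)$ has order at most~$48$.
\end{theorem}

\begin{corollary}
\label{corollary:reduction}
Let $X$ be a compact complex surface with $\bb_1(X)\le 3$. Suppose that the
stabilizer in $\Aut(X)$ of some class $h\in H_1(X,\ZZ)$ has an abelian
subgroup $A$ of index at most~$6$. Then every finite subgroup
$G\subset\Aut(X)$ has an abelian subgroup of index at most $288\,\tau(X)$,
and $\Aut(X)$ is Jordan.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:Minkowski}, the image of the orbit $Gh$ in
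$H_1(X,\QQ)$ has at most $48$ elements. Hence $|Gh|\le 48\,\tau(X)$, and
$G\cap A$ has index at most $n=288\,\tau(X)$ in~$G$. The intersection of its
conjugates in $G$ is a normal abelian subgroup of index at most~$n!$.
\end{proof}

The next lemma is a form of the usual description of the commutator subgroup
of an extension of a cyclic group, cf.~\cite[Lemma~3.1]{PS}.

\begin{lemma}
\label{lemma:conjugate}
Let $\Gamma$ be a group generated by a normal subgroup $\Delta$ and an
element~$\gamma$. Then every element of the coset $[\Gamma,\Gamma]\gamma$ is
conjugate in $\Gamma$ to an element of~$[\Delta,\Delta]\gamma$.
\end{lemma}

\begin{proof}
Dividing by the normal subgroup $[\Delta,\Delta]$, we may assume that $\Delta$
is abelian. Then $\delta\mapsto[\delta,\gamma]$ is an endomorphism of $\Delta$
that commutes with conjugation by~$\gamma$, so its image $I$ is a normal
subgroup of~$\Gamma$. The group $\Gamma/I$ is abelian, and thus
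$I=[\Gamma,\Gamma]$. Therefore every element of $[\Gamma,\Gamma]\gamma$ has
the form $[\delta,\gamma]\gamma=\delta\gamma\delta^{-1}$.
\end{proof}

Let $X$ be a connected complex manifold, and let $\Gamma$ be the group of deck
transformations of its universal cover. Any lift of an automorphism $g$ of $X$
normalizes~$\Gamma$, and conjugation by this lift induces the action of $g$ on
$H_1(X,\ZZ)=\Gamma/[\Gamma,\Gamma]$. For $\gamma\in\Gamma$, we denote by
$\Aut(X,\gamma)\subset\Aut(X)$ the stabilizer of the homology class
of~$\gamma$.

\begin{corollary}
\label{corollary:lift}
Suppose that $\Gamma$ is generated by a normal subgroup $\Delta$ and an
element~$\gamma$. Then every element of $\Aut(X,\gamma)$ has a lift $f$ such
that $f\gamma=\kappa\gamma f$ for some $\kappa\in[\Delta,\Delta]$.
\end{corollary}

\begin{proof}
Any lift $f_0$ satisfies $f_0\gamma f_0^{-1}\in[\Gamma,\Gamma]\gamma$. By
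Lemma~\ref{lemma:conjugate}, we can take $f=\theta f_0$ for a
suitable~$\theta\in\Gamma$.
\end{proof}

\section{Triangular groups}
\label{section:triangular}

Let $U$ be either $\HH$ or $\CC$, and let $\Gamma$ be a group of automorphisms
of $U\times\CC$ that acts freely and properly discontinuously.

\begin{definition}
We call $\Gamma$ \emph{triangular} if the following two conditions hold.
\begin{enumerate}
\item[(i)] Every element of $\Gamma$ has the form
$(w,z)\mapsto(\lambda w+a,\ \mu z+bw+c)$, with $\mu=1$ whenever $\lambda=1$.
\item[(ii)] The group $L$ formed by the coefficients $a$ of the elements with
$\lambda=1$ is dense in $\RR$ if $U=\HH$, and is a lattice in $\CC$ if
$U=\CC$.
\end{enumerate}
\end{definition}

Condition~(ii) implies that every $L$-periodic holomorphic function on $U$ is
constant. This follows from the identity theorem if $U=\HH$, and from
Liouville's theorem if~$U=\CC$.

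More precise versions of the next lemma are known for the groups we are
interested in, see \cite{KT} and~\cite[\S2]{Cattaneo}. The device of
differentiating until one gets a periodic function is also used in the latter
paper.

\begin{lemma}
\label{lemma:polynomial}
Let $\Gamma$ be triangular, and let $f$ be an automorphism of $U\times\CC$
that normalizes~$\Gamma$. Suppose that the first coordinate of $f$ is an
affine function~$\varphi(w)$.
\begin{enumerate}
\item[(i)] One has $f(w,z)=(\varphi(w),\ uz+v(w))$, where $u\in\CC^*$ and $v$
is a polynomial.
\item[(ii)] If $\Gamma$ contains a non-trivial vertical translation, then $u$
lies in a subgroup of $\CC^*$ of order at most $6$ that depends only
on~$\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ sends each line $\{w\}\times\CC$ isomorphically onto
$\{\varphi(w)\}\times\CC$. So its second coordinate is $u(w)z+v(w)$, where $u$
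and $v$ are holomorphic and $u$ has no zeros. Given $a\in L$, choose an
element $\delta(w,z)=(w+a,\ z+bw+c)$ of~$\Gamma$. The element
$\delta'=f\delta f^{-1}$ of $\Gamma$ also acts on $w$ by a translation, and
hence $\delta'(w,z)=(w+a',\ z+b'w+c')$. The equality $f\delta=\delta'f$ gives
\[
u(w+a)(z+bw+c)+v(w+a)=u(w)z+v(w)+b'\varphi(w)+c'.
\]
Comparing the coefficients of $z$, we see that $u$ is $L$-periodic, and thus
constant. Now the same equality shows that $v(w+a)-v(w)$ is an affine
function. So the second derivative of $v$ is $L$-periodic, and thus constant.
This proves~(i).

The group $\Lambda=\{c\in\CC\mid T_c\in\Gamma\}$ is discrete, and
$u\Lambda=\Lambda$ because $fT_cf^{-1}=T_{uc}$. If $\Lambda\neq0$, then the
group of all numbers $u$ with $u\Lambda=\Lambda$ acts freely on the set of
shortest non-zero vectors of~$\Lambda$. There are at most $6$ such vectors,
which proves~(ii).
\end{proof}

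\section{Inoue surfaces}
\label{section:Inoue}

By its construction \cite[\S\S2--4]{Inoue}, an Inoue surface $X$ is the
quotient of $\HH\times\CC$ by a free and properly discontinuous action of a
group $\Gamma$ with generators
\[
\gamma(w,z)=(\alpha w,\ \beta z+t),\qquad
\delta_i(w,z)=(w+a_i,\ z+b_iw+c_i),\quad i=1,2,3.
\]
Here $\alpha>1$, the numbers $a_i$ are real and not all zero, the subgroup
$\Delta=\langle\delta_1,\delta_2,\delta_3\rangle$ is normal in~$\Gamma$, and
$\bb_1(X)=1$. The only other properties we need are listed below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{type} & \multicolumn{1}{c|}{\gamma} & \multicolumn{1}{c}{\Delta}\\
\hline
\mathrm{S_M} & 0<|\beta|<1,\ t=0 &
 b_1=b_2=b_3=0,\ \text{so $\Delta$ is abelian}\\
\mathrm{S^{(\pm)}} & \beta=\pm1 &
 \text{$\delta_3$ is a non-trivial vertical translation}
\end{array}
\]

The elements of $\Delta$ have the form $(w,z)\mapsto(w+a,\ z+bw+c)$, and the
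pair $(a,b)$ is additive under composition. Hence $[\Delta,\Delta]$ consists
of vertical translations. Every element of $\Gamma$ can be written as
$\delta\gamma^n$ with $\delta\in\Delta$, and it acts on $w$ by a translation
only if~$n=0$. The non-zero group $L=\langle a_1,a_2,a_3\rangle$ satisfies
$\alpha^{-1}L=L$ since $\Delta$ is normal, so $L$ is dense in~$\RR$. Thus
$\Gamma$ is triangular.

\begin{lemma}
\label{lemma:Inoue}
The group $\Aut(X,\gamma)$ has an abelian subgroup of index at most~$6$.
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:lift}, an element of $\Aut(X,\gamma)$ has a lift
$f$ with $f\gamma=T_k\gamma f$ for some $k\in\CC$, where $k=0$ for
type~$\mathrm{S_M}$.

Holomorphic maps $\CC\to\HH$ are constant, so the first coordinates of $f$ and
$f^{-1}$ depend only on~$w$. Hence $f$ acts on $w$ by an automorphism
$\varphi$ of~$\HH$. It normalizes the group of maps $w\mapsto\alpha^nw+a$,
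where $n\in\ZZ$ and $a\in L$. The only common fixed point of these maps in
$\RR\cup\{\infty\}$ is~$\infty$. So $\varphi$ fixes~$\infty$, that is,
$\varphi$ is affine.

Write $f$ as in Lemma~\ref{lemma:polynomial}(i). The relation
$f\gamma=T_k\gamma f$ reads
\[
\varphi(\alpha w)=\alpha\varphi(w),\qquad
v(\alpha w)-\beta v(w)=(1-u)t+k.
\]
The first equation gives $\varphi(0)=0$. The second one shows that the
polynomial $v$ is constant, because $\alpha^n\neq\beta$ for $n\ge1$. Therefore
\begin{equation}
\label{eq:Inoue}
f(w,z)=(\lambda w,\ uz+e)
\end{equation}
for some constants $\lambda$, $u$, and $e$.

For type $\mathrm{S_M}$ we have $t=k=0$ and $\beta\neq1$, so that $e=0$. All
such maps commute, and $\Aut(X,\gamma)$ is abelian. For
types~$\mathrm{S^{(\pm)}}$, let $N$ be the group of all maps~\eqref{eq:Inoue}
that normalize~$\Gamma$. Its subgroup given by $u=1$ is abelian, and has index
at most $6$ by Lemma~\ref{lemma:polynomial}(ii). Since the image of $N$ in
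$\Aut(X)$ contains $\Aut(X,\gamma)$, we are done.
\end{proof}

Applying Corollary~\ref{corollary:reduction} to the class of $\gamma$, we
obtain the following.

\begin{corollary}
\label{corollary:Inoue}
Theorem~\ref{theorem:main} holds for Inoue surfaces.
\end{corollary}

\section{Kodaira surfaces}
\label{section:Kodaira}

According to \cite[\S6]{Kodaira}, a primary Kodaira surface $X$ is the
quotient of $\CC^2$ by a free and properly discontinuous action of a group
$\Gamma$ with generators
\[
g_j(w,z)=(w+a_j,\ z+\bar a_jw+c_j),\qquad j=1,2,3,4.
\]
Here $a_1=a_2=0$, each of the pairs $c_1,c_2$ and $a_3,a_4$ is a basis of
$\CC$ over~$\RR$, and $[g_3,g_4]=g_2^m$ for a positive integer~$m$. One has
$H_1(X,\ZZ)\cong\ZZ^3\oplus\ZZ/m\ZZ$.

Every element of $\Gamma$ has the form $(w,z)\mapsto(w+a,\ z+\bar aw+c)$, and
$\Gamma$ is triangular with $L=\langle a_3,a_4\rangle$. Such an element
commutes with $g_j$ if and only if $\bar aa_j$ is real. Hence it is central if
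and only if~$a=0$. Put
\[
\gamma=g_3,\qquad \Delta=\langle g_1,g_2,g_4\rangle.
\]
Since $g_1$ and $g_2$ are central and $[g_3,g_4]=g_2^m$, the subgroup $\Delta$
is abelian and normal.

\begin{lemma}
\label{lemma:Kodaira}
The group $\Aut(X,\gamma)$ has an abelian subgroup of index at most~$6$.
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:lift}, an element of $\Aut(X,\gamma)$ has a lift
$f$ that commutes with~$\gamma$.

For $j=1,2$ the element $fg_jf^{-1}$ is central in $\Gamma$, so it preserves
the function~$w$. This means that the first coordinate of $f$ is periodic in
$z$ with periods $c_1$ and~$c_2$, and hence depends only on~$w$. The same
applies to~$f^{-1}$. Thus $f$ acts on $w$ by an automorphism $\varphi$
of~$\CC$, which is necessarily affine, and Lemma~\ref{lemma:polynomial}
applies.

Choose a quadratic polynomial $P$ with $P(w+a_3)-P(w)=\bar a_3w+c_3$, and
replace the coordinate $z$ by $z-P(w)$. In the new coordinates we have
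\[
\gamma(w,z)=(w+a_3,\ z),\qquad f(w,z)=(\varphi(w),\ uz+v(w)),
\]
where $v$ is still a polynomial and $u$ is unchanged. The relation
$f\gamma=\gamma f$ reads
\[
\varphi(w+a_3)=\varphi(w)+a_3,\qquad v(w+a_3)=v(w).
\]
So $\varphi$ is a translation and $v$ is constant. Therefore
\begin{equation}
\label{eq:Kodaira}
f(w,z)=(w+s,\ uz+e)
\end{equation}
for some constants $s$, $u$, and $e$. Let $N$ be the group of all
maps~\eqref{eq:Kodaira} that normalize~$\Gamma$. As before, its subgroup given
by $u=1$ is abelian and has index at most $6$ by
Lemma~\ref{lemma:polynomial}(ii), and the image of $N$ in $\Aut(X)$
contains~$\Aut(X,\gamma)$.
\end{proof}

Another application of Corollary~\ref{corollary:reduction} completes the proof
of the main theorem.

\begin{corollary}
\label{corollary:Kodaira}
Theorem~\ref{theorem:main} holds for primary Kodaira surfaces.
\end{corollary}

\begin{remark}
The bound in Theorem~\ref{theorem:main} is optimal up to a constant factor.
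In the original coordinates, put $f_a(w,z)=(w+a,\ z+\bar aw+|a|^2/2)$. Then
$f_a^m=f_{ma}$ and $[f_1,f_{\mathrm i}]=T_{2\mathrm i}$. The maps $g_1=T_1$,
$g_2=T_{2m\mathrm i}$, $g_3=f_1^m$, and $g_4=f_{\mathrm i}^m$ define a primary
Kodaira surface $X$ with $\tau(X)=m$. The maps $f_1$ and $f_{\mathrm i}$
normalize~$\Gamma$, and their images in $\Aut(X)$ generate the Heisenberg
group over~$\ZZ/m\ZZ$. Every abelian subgroup of this group has index at
least~$m$.
\end{remark}

\end{document}
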